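\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mB}{{\mathbb B}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}

\title[The monoid of effective one--cycles]
{The monoid of effective one--cycles of certain singular $G$--varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider a normal projective variety on which a semisimple group acts
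with only one closed orbit. Brion proved that its cone of curves is
simplicial and that, in the nonsingular case, its Chow group of
one--cycles is freely generated by projective lines spanning this
cone. We show that nonsingularity is superfluous in characteristic
zero, and in all characteristics modulo numerical equivalence. In
characteristic $p$, the Chow group has an additional summand. It is a
finite abelian $p$--group, and every such group occurs. We also extend
the description of nef divisors and effective one--cycles to actions
of any connected linear algebraic group whose closed orbits all meet
the sink of a one--parameter subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

For a projective variety $X$, let $A_1(X)$ be the Chow group of
one--cycles and $N_1(X)$ its quotient by numerical equivalence. In
either group the effective classes form a monoid, which spans the cone
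$NE(X)\subseteq N_1(X)_{\mR}$. The cone retains no information on the
divisibility of classes of curves, nor on the torsion of $A_1(X)$, and
both are sensitive to singularities.

\smallskip

Suppose that $X$ is normal and that a semisimple group $G$ acts on it
with only one closed orbit. Brion \cite{Br03} constructed a basis
$D_1,\ldots,D_r$ of $\Pic(X)$ which spans the nef cone, and rational
curves $C_1,\ldots,C_r$ through a common point which span $NE(X)$ and
form a basis of $A_1(X)_{\mQ}$. For {\it nonsingular} $X$, he obtained
the integral statement: $C_i\cong\mP^1$, $(D_i\cdot C_j)=\delta_{ij}$,
and the $C_i$ form a basis of $A_1(X)$.

\smallskip

We determine what becomes of the integral statement when $X$ is
singular. In every characteristic, we show that $C_i\cong\mP^1$ and
$(D_i\cdot C_j)=\delta_{ij}$, so that the effective monoid in $N_1(X)$
is free. Moreover,
$$
A_1(X)=\mZ C_1\oplus\cdots\oplus\mZ C_r\oplus F(X),
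$$
where $F(X)$ is zero in characteristic zero and is a finite $p$--group
in characteristic $p$ (Corollary \ref{simple}). Thus, in characteristic
zero, any effective one--cycle is rationally equivalent to a sum of
the lines $C_i$, in exactly one way. In characteristic $p$ this is
false, and nothing more can be said about $F(X)$ in general: for each
non--trivial $G$, every finite abelian $p$--group occurs
(Theorem \ref{torsion}).

\smallskip

The positive results are derived from two theorems which assume
neither that the group is semisimple nor that the closed orbit is
unique. Let a connected linear algebraic group act on $X$, and suppose
that the sink $Y$ of some one--parameter subgroup meets every closed
orbit. Then $\Pic(X)=\Pic(Y)\times\mZ^r$, and an invertible sheaf is
nef (resp.~globally generated) exactly when its restriction to $Y$ is
so and its $r$ coordinates are non--negative (Theorem \ref{divisors}).
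Dually,
$$
NE(X)=NE(Y)\times\mR_{\ge 0}^r,
$$
the last $r$ rays being spanned by projective lines. In characteristic
zero, every effective one--cycle is rationally equivalent to a sum of
such lines and of curves in $Y$ (Theorem \ref{curves}). For a reductive
group, the hypothesis holds as soon as the union of the closed orbits
is connected. It also holds, with $Y$ a point, for the regular
varieties of \cite{BC04} when they are normal.

\smallskip

For non--reductive groups, uniqueness of the closed orbit is no
substitute for this hypothesis. It forces $NE(X)$ to be rational
polyhedral, but in characteristic zero every strictly convex rational
polyhedral cone occurs, already for surfaces with an action of the
additive group (Proposition \ref{additive}). We do not decide whether
the cone is always simplicial for {\it nonsingular} varieties on which
a non--reductive group has a unique closed orbit.

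\smallskip

Our arguments build on those of \cite{Br03}, which followed the study
of spherical varieties in \cite{Br93}. The construction of the $D_i$
and the $C_i$ from the Bia{\l}ynicki--Birula decomposition comes from
\cite{Br03}, as does the use of stable surfaces whose normalization is
an affine plane. That $C_i\cong\mP^1$ in characteristic zero was known
from \cite{Br93}. What is added here is a transversality argument
valid at singular points, a control of the multiplicities and signs
in the relations coming from these surfaces, the treatment of sinks of
positive dimension, and the examples. Since \cite{Br03}, its integral
statement has been applied to Seshadri constants of nonsingular
varieties by Roy and Saha \cite{RS24}. For complex manifolds with a
torus action, mainly of Picard number one, the line bundles on the
manifold and on its sink are compared in \cite{BW22} and \cite{ORSW23}.

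\section{The nef cone and the sink}

We work over an algebraically closed field $K$ of characteristic
exponent $p$; thus $p=1$ in characteristic zero. Varieties, and in
particular curves, are irreducible. Algebraic groups are smooth.

Fix a connected linear algebraic group $H$, a normal projective
$H$--variety $X$, and a homomorphism $\lambda:\mG_m\to H$. An
invertible sheaf on a normal $H$--variety can be linearized for a
finite cover of $H$, and also for $\mG_m$ acting through $\lambda$;
some positive power can be linearized for $H$ \cite{KKLV89}. So we may
fix an equivariant embedding $X\subseteq\mP(M)$, where $M$ is a
finite--dimensional $H$--module and $X$ lies in no hyperplane.

Write $M=\bigoplus M_n$, where $\lambda(t)$ acts on $M_n$ by $t^n$.
For $x=[\sum v_n]$, let $\mu(x)$ be the least $n$ such that $v_n\ne0$.
The limit of $\lambda(t)\cdot x$ at $t=0$ is $[v_{\mu(x)}]$, and the
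limit at $t=\infty$ is given by the last non--zero $v_n$.

Let $Z\subseteq X$ be a closed $\lambda$--stable subvariety and $n$ the
largest weight in its linear span. The {\it sink} of $Z$ is
$Z\cap\mP(M_n)$. On the dense open subset $(v_n\ne0)$ of $Z$, the limit
at infinity is a linear projection, hence an affine morphism, and it
retracts this subset onto the sink. In particular, the sink is
irreducible, and it is a connected component of the fixed point set
$Z^{\lambda}$. For $Z=X$, we denote the largest weight by $m$, the sink
by $Y$, the open subset by $X^-$, and the retraction by
$$
\pi:X^-\rightarrow Y.
$$

A function $f$ is {\it homogeneous of degree $d$} if
$f(\lambda(t)\cdot x)=t^df(x)$. For $x\in X^{\lambda}$, let $X(x)$ be
any $\lambda$--stable affine open neighborhood of $x$, and put
$$
X^+(x)=\{x'\in X~\vert~\lim_{t\to0}\lambda(t)\cdot x'=x\}.
$$
This is the closed subset of $X(x)$ defined by the functions of
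negative degree, together with those of degree $0$ which vanish at $x$.
We give it the reduced structure. Its coordinate ring is
{\it positively graded}: it has no negative degrees, and its part of
degree $0$ is $K$. The function $\mu$ is constant on $X^+(x)$, and
takes larger values on $\overline{X^+(x)}\setminus X^+(x)$.

The following characterization of the sink is essentially contained in
\cite{Ko78} and \cite[Section 1]{Br03}. We prove it in the form that
we need.

\begin{lemma}\label{sink}
For a closed $\lambda$--stable subvariety $Z\subseteq X$ and
$x\in Z^{\lambda}$, the following are equivalent:
\begin{enumerate}
\item $x$ lies in the sink of $Z$.
\item $Z\cap X^+(x)=\{x\}$.
\item Every homogeneous function of positive degree on $X(x)$ vanishes
on $Z\cap X(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2) is clear in coordinates.

(2)$\Rightarrow$(3) Let $A=\bigoplus A_n$ be the coordinate ring of
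$Z\cap X(x)$, and $\mathfrak m\subset A_0$ the ideal of $x$. Suppose
that $A_d\ne0$ for some $d>0$. For each $k\ge1$, the $A_0$--module
$A_{kd}$ is non--zero, torsion--free and finitely generated, so that
$A_{kd}\ne\mathfrak mA_{kd}$. Thus the finitely generated algebra
$A/\mathfrak mA$ is non--zero in infinitely many positive degrees, and
some homogeneous $g\in A$ of positive degree is not nilpotent in it.
Choose $x'\in Z\cap X(x)$ at which $\mathfrak m$ vanishes and $g$ does
not. If $h\in A$ is homogeneous of negative degree, then
$g^ih^j\in\mathfrak m$ for some $i,j>0$, whence $h(x')=0$. So
$x'\in X^+(x)$ and $x'\ne x$, contrary to (2).

(3)$\Rightarrow$(1) As $A$ has no positive degrees, the limit at
infinity is a morphism from $Z\cap X(x)$ to itself. It fixes $x$, and
it sends a dense subset into the sink, which is closed.
\end{proof}

Let $U\subseteq H$ consist of those $h$ such that
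$\lambda(t)h\lambda(t)^{-1}$ tends to $1$ as $t\to0$, and let $P^-$
consist of those $h$ such that this conjugate has a limit as
$t\to\infty$. These are closed subgroups, $U$ is connected and
unipotent, and $P^-U$ is open in $H$ \cite[Proposition 2.1.8]{CGP15}.
We have $(u-1)M_n\subseteq\bigoplus_{n'>n}M_{n'}$ for $u\in U$, while
$P^-$ stabilizes $\bigoplus_{n<m}M_n$. Hence $U$ fixes $Y$ pointwise
and stabilizes each $X^+(x)$, and $P^-$ stabilizes $X^-$.

\medskip

\noindent
{\bf Definition.} The one--parameter subgroup $\lambda$ is
{\it adapted} if its sink $Y$ meets every closed $H$--orbit in $X$.

\medskip

When $H$ is reductive, with Borel subgroup $B$ and maximal torus
$T\subseteq B$, we say that $\lambda:\mG_m\to T$ is {\it generic
dominant} if it lies in the open dominant chamber and satisfies
$X^{\lambda}=X^T$. Such $\lambda$ exist, since the second condition
holds outside finitely many hyperplanes. For them, $U$ is the
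unipotent radical of $B$.

\begin{lemma}\label{adapted}
\begin{enumerate}
\item If $\lambda$ is adapted, then every $U$--orbit meets $X^-$, and
$X^U=Y$.
\item If $H$ is reductive and the union of its closed orbits is
connected, then any generic dominant $\lambda$ is adapted, with
$Y=X^B$. In particular, $Y$ is a point if the closed orbit is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in X$. The closure of $H\cdot x$ meets $Y$, so the set of
$h$ such that $h\cdot x\in X^-$ is open and non--empty. It therefore
meets $P^-U$, and hence $U\cdot x$ meets $X^-$. In particular, the
closed $\lambda$--stable set $X^U$ lies in $X^-$. For $x\in X^U$, the
limit at $0$ is then a fixed point in $X^-$. So $\mu(x)=m$, that is,
$x\in Y$.

(2) We have $Y\subseteq X^B\subseteq X^{\lambda}$, so that
$Y'=X^B\setminus Y$ is closed. As $H/B$ is complete, $H\cdot Y$ and
$H\cdot Y'$ are closed. The closed orbits are those which meet $X^B$,
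and each meets it exactly once. So their union is the disjoint union
of $H\cdot Y$ and $H\cdot Y'$, and $Y'$ is empty.
\end{proof}

{\it Until the end of Section 2, we assume that $\lambda$ is adapted.}
The next lemma is a form of \cite[Lemma 4]{Br03}, whose idea is
credited there to Knop.

\begin{lemma}\label{spread}
Let $\cF$ be a reflexive sheaf of rank one on $X$. If $\cF$ is
invertible at the points of $Y$, then it is invertible. If, moreover,
its global sections generate it at the points of $Y$, then they
generate it everywhere.
\end{lemma}

\begin{proof}
By linearizing $\cF$ on the nonsingular locus, we see that
$h^*\cF\cong\cF$ for all $h\in H$. So the locus where either property
fails is closed and $H$--stable. Being disjoint from $Y$, it contains
no closed orbit, and hence is empty.
\end{proof}

Let $D_1,\ldots,D_r$ be the prime divisors contained in
$X\setminus X^-$. (This set may also have components of larger
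codimension.) Since $X$ is normal and $Y$ is projective, $\pi$ extends
to a morphism $\pi:X'\to Y$, where $X'$ is open with complement of
codimension at least $2$. For $L\in\Pic(Y)$, let $\tilde L$ be the
reflexive extension to $X$ of the sheaf $\pi^*L$ on $X'$. By Lemma
\ref{spread}, $\tilde L$ is invertible, and the $D_i$ are globally
generated Cartier divisors.

\begin{theorem}\label{divisors}
\begin{enumerate}
\item The homomorphism
$$
\Pic(Y)\times\mZ^r\rightarrow\Pic(X),\quad
(L,a_1,\ldots,a_r)\mapsto\tilde L(a_1D_1+\cdots+a_rD_r)
$$
is bijective.
\item The sheaf $\tilde L(\sum a_iD_i)$ is globally generated if and
only if $L$ is globally generated and all $a_i\ge0$.
\item It is nef if and only if $L$ is nef and all $a_i\ge0$. It is
ample if and only if $L$ is ample and all $a_i>0$. Moreover,
$N^1(X)\cong N^1(Y)\times\mZ^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\cL\in\Pic(X)$ and $L=\cL\vert_Y$. We always linearize $\cL$
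so that $\mG_m$ acts trivially on $L$. A generator of $L$ on an affine
open subset $V\subseteq Y$ lifts to an invariant section of $\cL$ on
the affine variety $\pi^{-1}(V)$. This section vanishes nowhere, for
the limit at infinity of a zero would be a zero in $V$. Since invariant
functions on $\pi^{-1}(V)$ come from $V$, we obtain an isomorphism
$\cL\vert_{X^-}\cong\pi^*L$, under which the invariant sections are the
pull--backs of sections of $L$. It extends to an isomorphism
$\cL\cong\tilde L(\sum a_iD_i)$ for some integers $a_i$.

If this sheaf is trivial, then so is $L$, and $\sum a_iD_i=\div(f)$
for a unit $f$ on $X^-$. The coordinate ring of $\pi^{-1}(V)$ is a
graded domain without positive degrees, so its units have degree $0$.
Thus $f$ comes from $Y$ and is constant, and all $a_i=0$.

(2) If $L$ is globally generated, then the pull--backs of its sections
generate $\tilde L$ along $Y$, hence everywhere by Lemma \ref{spread}.
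So the conditions are sufficient.

Conversely, if $\cL=\tilde L(\sum a_jD_j)$ is globally generated, then
so is its restriction $L$. Fix $i$ and a point $x\in D_i\cap X'$. Some
$\mG_m$--eigenvector $s\in H^0(X,\cL)$ is non--zero at $\pi(x)$. It is
then invariant, so that $s=\pi^*\sigma$ on $X^-$, with
$\sigma\in H^0(Y,L)$. As a section of $\tilde L$, the pull--back
$\pi^*\sigma$ is non--zero at $x$. We conclude that
$$
\text{$\cL$ has an invariant global section of order exactly $a_i$
along $D_i$.}\leqno(*)
$$
In particular, $a_i\ge0$.

(3) Let $\cL$ be nef and $\cL'$ ample. For all $n\ge1$, the sheaf
$\cL^n\otimes\cL'$ is ample, so that its coordinates $na_i+a_i'$ are
non--negative by (2). Thus $a_i\ge0$, and clearly $L$ is nef.
Conversely, let $L$ be nef and $L'$ ample on $Y$. By (2), each
$\tilde L^n\otimes\tilde L'$ has a globally generated positive power.
Letting $n\to\infty$, we see that $\tilde L$ is nef.

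An invertible sheaf is numerically trivial when it and its inverse are
both nef, which gives the description of $N^1(X)$. Finally, the ample
cone is the interior of the nef cone \cite{Kl66}.
\end{proof}

\section{The monoid of effective one--cycles}

We shall use the following result of Hirschowitz \cite{Hi84}: if a
connected solvable linear algebraic group acts on a projective
variety, then every effective cycle is rationally equivalent to a sum
of stable subvarieties. No denominators are needed, in any
characteristic. Indeed, choose a composition series with quotients
$\mG_a$ or $\mG_m$. If a point of the Hilbert scheme is fixed by one
term of the series, then its orbit map under the next quotient extends
to $\mP^1$, and the image of $\infty$ is fixed by the next term.

We apply this to the group $\hat U=U\lambda(\mG_m)$, whose stable
curves are easy to describe. Recall that a nonsingular affine variety
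with a positively graded coordinate ring is an affine space with
homogeneous coordinates: lift a homogeneous basis of the cotangent
space at the fixed point.

\begin{lemma}\label{stable}
Let $x\in X^{\lambda}\setminus Y$. Then $U\cdot x$ has positive
dimension, is closed in $X^+(x)$, and lies in every non--empty closed
$\hat U$--stable subset of $X^+(x)$.

If $U\cdot x$ has dimension one, then it is an affine line with a
coordinate of positive degree, and its closure $C_x$ has one more
point, which lies in $Y$. Every $\hat U$--stable curve not contained
in $Y$ is of the form $C_x$ for a unique $x$.
\end{lemma}

\begin{proof}
The dimension is positive because $X^U=Y$, and orbits of unipotent
groups in affine varieties are closed. Any non--empty closed
$\lambda$--stable subset of $X^+(x)$ contains $x$. This proves the
first assertion. The orbit $U\cdot x$ is nonsingular and
$\lambda$--stable, hence an affine space with homogeneous coordinates.
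If it is a line, then its closure has one more point, which is fixed
by $U$.

Finally, let $C\not\subseteq Y$ be a stable curve. The limit at $0$ of
a point of $C\setminus Y$ is a point $x\in C^{\lambda}\setminus Y$, and
then $C=C_x$. It is the only $\lambda$--fixed point of $U\cdot x$.
\end{proof}

The curve $C_x$ behaves differently according to whether $X^+(x)$ has
dimension one or more. Let $Y_i$ be the sink of $D_i$.

\begin{lemma}\label{lines}
A point $y\in X^{\lambda}\setminus Y$ satisfies $\dim X^+(y)=1$ if and
only if it lies in some $Y_i$. For $y\in Y_i$, we have $C_y\cong\mP^1$
and
$$
\big(\tilde L(a_1D_1+\cdots+a_rD_r)\cdot C_y\big)=a_i
$$
for all $L\in\Pic(Y)$ and $a_1,\ldots,a_r\in\mZ$.
\end{lemma}

\begin{proof}
If $y\in Y_i$, then $D_i\cap X^+(y)=\{y\}$. As $D_i$ is Cartier and all
components of $X^+(y)$ contain $y$, it follows that $\dim X^+(y)=1$.

Conversely, suppose that $\dim X^+(y)=1$. By Lemma \ref{stable},
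$X^+(y)=U\cdot y$ is an affine line. Since it is closed in $X(y)$, its
coordinate lifts to a homogeneous function $g$ of positive degree on
$X(y)$. Let $D$ be the closure in $X$ of a component of $(g=0)$
through $y$. This is a $\lambda$--stable prime divisor which meets
$X^+(y)$ at $y$ only. By Lemma \ref{sink}, $y$ lies in its sink. As
$\mu(y)<m$, the divisor $D$ is disjoint from $X^-$, and hence is one of
the $D_i$.

Now let $y\in Y_i$, and let $g$ be as above. By Lemma \ref{sink}, $g$
vanishes on $D_i$, so that a local equation of $D_i$ at $y$ divides
$g$. But $g$ restricts to a local parameter of $C_y$ at $y$, and
$C_y\cap D_i=\{y\}$. Therefore $(D_i\cdot C_y)=1$. Since $D_i$ is
globally generated, it defines a finite morphism $C_y\to\mP^1$ of
degree one, which must be an isomorphism.

It remains to show that $(\cL\cdot C_y)=0$ whenever the coordinate
$a_i$ of $\cL$ is zero. By Theorem \ref{divisors}, we may assume that
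$\cL$ is globally generated. Shrinking $X(y)$, choose a generator
$s_0$ of $\cL$ on $X(y)$ which is a $\mG_m$--eigenvector. The functions
$s/s_0$, where $s$ is an invariant global section, are homogeneous of
one and the same degree $d$. By $(*)$, one of them does not vanish
identically on $D_i$. So $d\le0$ by Lemma \ref{sink}. Next take an
invariant global section $s$ which is non--zero at the point
$C_y\cap Y$. Then $s/s_0$ restricts to a non--zero function of degree
$d\le 0$ on $X^+(y)$, that is, to a non--zero constant. So $s$ has no
zero on $C_y$.
\end{proof}

The remaining curves can be broken up. The surface used for this comes
from the proof of \cite[Corollary 2]{Br03}.

\begin{lemma}\label{break}
Let $C_x$ be a stable curve such that $\dim X^+(x)\ge2$. Then there is
a power $e(x)$ of $p$ with the following properties:
\begin{enumerate}
\item The cycle $e(x)C_x$ is rationally equivalent to a sum of curves
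in $Y$ and of curves $C_{x'}$ with $\mu(x')>\mu(x)$.
\item We have $e(x)\le m-\mu(x)$.
\item If $V\subseteq U$ is a closed connected subgroup of dimension one
which does not fix $x$, then $e(x)$ divides the degree of the map
$V\to C_x$, $v\mapsto v\cdot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a closed $\hat U$--stable subvariety of $X^+(x)$ of
dimension at least $3$. The ideal of $U\cdot x$ in $K[Z]$ contains a
$\hat U$--eigenvector, and the components of its zero set are stable
of codimension one in $Z$. Starting from a component of $X^+(x)$, we
thus obtain a closed $\hat U$--stable surface $S\subseteq X^+(x)$. It
contains $U\cdot x$.

Let $\nu:\Sigma\to\overline S$ be the normalization of its closure in
$X$, and put $\tilde S=\nu^{-1}(S)$. The group $\hat U$ acts on
$\Sigma$, and $K[\tilde S]$ is positively graded. As $S$ is disjoint
from $Y$, the group $U$ has no fixed point in $\tilde S$. So the
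singular locus of $\tilde S$, being finite, is empty, and $\tilde S$ is
an affine plane. Let $\tilde x$ be its origin. Then $U\cdot\tilde x$
is a closed, nonsingular, $\lambda$--stable curve through the origin,
and its equation is homogeneous with non--zero linear part. We may
therefore write
$$
K[\tilde S]=K[z,f],\qquad U\cdot\tilde x=(f=0),
$$
where $z$ and $f$ are homogeneous of positive degrees.

By homogeneity, the map of affine lines
$\nu:U\cdot\tilde x\to U\cdot x$ has the form $z\mapsto z^e$. As $U$ is
transitive, all its fibers have the same number of points, namely one.
So $e$ is a power of $p$, and we put $e(x)=e$. The map in (3) factors
through $U\cdot\tilde x$, which proves (3). The coordinate of
$U\cdot x$ has degree at least $e$, and $K[X^+(x)]$ is generated in
degrees at most $N=m-\mu(x)$. This proves (2).

We claim that $v_E(f)\le0$ for the valuation $v_E$ of any curve
$E\subseteq\Sigma\setminus\tilde S$. Suppose that $v_E(f)>0$. Then
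$v_E(z)<0$, since $v_E$ has no center on $\tilde S$. The map
$\tilde S\to\mP(M)$ is given by
$$
[P_0+P_1(z,f)+\cdots+P_N(z,f)],
$$
where $P_k$ is a homogeneous polynomial of degree $k$ with coefficients
in $M_{\mu(x)+k}$. Since $U\cdot x$ meets $X^-$, we have
$P_N(z,0)=z^nc$, with $0\ne c\in M_m$ and $n\deg(z)=N$. Any other
monomial $z^if^j$ of degree at most $N$ has $i<n$, and hence
$v_E(z^if^j)>v_E(z^n)$. So $\nu$ maps $E$ to the point $[c]$. This is
impossible as $\nu$ is finite, and the claim follows.

Thus $\div(f)$ on $\Sigma$ is the closure of $U\cdot\tilde x$, minus an
effective cycle supported on $\Sigma\setminus\tilde S$. The curves in
$\overline S\setminus S$ are $\hat U$--stable, and $\mu>\mu(x)$ on
them. Pushing $\div(f)$ forward by $\nu$ gives (1).
\end{proof}

Choose $y_i\in Y_i$ and put $C_i=C_{y_i}$. By Lemma \ref{lines}, the
numerical class of $C_i$ does not depend on this choice.

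\begin{theorem}\label{curves}
\begin{enumerate}
\item Each $C_i$ is isomorphic to $\mP^1$ and meets $Y$, and
$(D_i\cdot C_j)=\delta_{ij}$.
\item There is a power $q$ of $p$ such that, for every effective
one--cycle $\gamma$ on $X$, the cycle $q\gamma$ is rationally equivalent
to a sum of curves in $Y$ and of lines $C_y$ with
$y\in Y_1\cup\cdots\cup Y_r$. We may take $q=1$ in characteristic zero,
and also when $p$ exceeds all differences of weights of $M$.
\item We have
$N_1(X)_{\mQ}=N_1(Y)_{\mQ}\oplus\mQ C_1\oplus\cdots\oplus\mQ C_r$ and
$$
NE(X)=NE(Y)\times\mR_{\ge0}C_1\times\cdots\times\mR_{\ge0}C_r.
$$
\item If $K$ has characteristic zero, or if $Y$ is a point, then
$$
N_1(X)=N_1(Y)\oplus\mZ C_1\oplus\cdots\oplus\mZ C_r,
$$
and a class $\gamma_0+\sum n_iC_i$ is effective if and only if
$\gamma_0$ is effective on $Y$ and all $n_i\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is contained in Lemmas \ref{stable} and \ref{lines}.

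(2) Let $\delta$ be the largest difference of weights of $M$. The
integers $e(x)$ are powers of $p$ bounded by $\delta$. Let $q_0$ be the
largest of them, or $1$ if there are none. By Lemmas \ref{lines} and
\ref{break} and descending induction on $\mu(x)$, every cycle
$q_0^{m-\mu(x)}C_x$ is equivalent to a sum of the required form. In
view of Hirschowitz's result, $q=q_0^{\delta}$ will do.

(3) For a one--cycle $\gamma_0$ on $Y$, Lemma \ref{lines} yields
$$
\Big(\tilde L\big(\textstyle\sum a_iD_i\big)\cdot
\big(\gamma_0+\sum n_iC_i\big)\Big)=(L\cdot\gamma_0)+\sum a_in_i.
$$
So the map $N_1(Y)\oplus\mZ^r\to N_1(X)$ is injective, and the
assertion follows from (2).

(4) In characteristic zero, use (2) with $q=1$. If $Y$ is a point, then
the $D_i$ generate $\Pic(X)$, so that any $\gamma$ is numerically
equivalent to $\sum(D_i\cdot\gamma)C_i$. The coefficients are
non--negative when $\gamma$ is effective.
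\end{proof}

\noindent
{\bf Remark 1.} The families of lines in (2) cannot in general be
replaced by $C_1,\ldots,C_r$, even when $Y$ is a point. Let
$X\subseteq\mP(K\oplus V)$ be the cone over a projectively normal
variety $Z\subseteq\mP(V)$, and let $H=V^*\rtimes\mG_m$ act by
$[c:v]\mapsto[tc+\ell(v):v]$. Then $Y$ is the vertex, $D_1=Y_1=Z$, and
the $C_y$ are the rulings. Intersection with $D_1$ sends the class of
$C_y$ to that of $y$ in $A_0(Z)$.

\medskip

This does not happen in the setting of \cite{Br03}. Let $F(X)$ be the
kernel of the map $A_1(X)\to N_1(X)$.

\begin{corollary}\label{simple}
Assume that $H$ is reductive with a unique closed orbit in $X$, and
that $\lambda$ is generic dominant; or else, that $\lambda$ is adapted
and $X^{\lambda}$ is finite. Then $Y,Y_1,\ldots,Y_r$ are points, the
lines $C_i$ all pass through $Y$, and
$$
A_1(X)=\mZ C_1\oplus\cdots\oplus\mZ C_r\oplus F(X).
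$$
The group $F(X)$ is finite. Its order divides the product of the
integers $e(x)$ of Lemma \ref{break}, and hence is a power of $p$.

In characteristic zero, every effective one--cycle on $X$ is rationally
equivalent to $n_1C_1+\cdots+n_rC_r$ for unique non--negative integers
$n_1,\ldots,n_r$.
\end{corollary}

\begin{proof}
In both cases $Y$ is a point, and there are only finitely many curves
$C_x$. This is clear in the second case. In the first, $Y$ is a point
by Lemma \ref{adapted}, the $C_x$ are $B$--stable, and $X$ contains only
finitely many $B$--stable curves by \cite[Lemma 6]{Br03}. Being
irreducible, the $Y_i$ are therefore points.

The map $\gamma\mapsto\sum(D_i\cdot\gamma)C_i$ projects $A_1(X)$ onto
the free subgroup $\bigoplus\mZ C_i$, with kernel $F(X)$. So $F(X)$ is
isomorphic to $A_1(X)/\bigoplus\mZ C_i$, which is generated by the
$C_x$ such that $\dim X^+(x)\ge2$. List these curves in decreasing
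order of $\mu(x)$. By Lemma \ref{break}, the image of $e(x)C_x$ lies in
the subgroup generated by the preceding curves. This gives the bound
on the order, and the last assertion follows.
\end{proof}

\section{The torsion of the Chow group}

In Corollary \ref{simple}, $F(X)$ is the torsion subgroup of $A_1(X)$.
We now show that it is subject to no further restriction.

\begin{theorem}\label{torsion}
Let $K$ have characteristic $p>0$, let $G$ be a non--trivial connected
semisimple group, and let $F$ be a finite abelian $p$--group. Then there
is a normal projective $G$--variety $X$ with a unique closed orbit such
that $F(X)\cong F$. If $F$ is non--trivial and cyclic, we may take $X$
of dimension $\dim(G/B)+3$.
\end{theorem}

Fix a power $q>1$ of $p$. The construction rests on a threefold
containing a curve whose coefficient, in any cycle rationally
equivalent to zero, is divisible by $q$. Divisibilities of this kind
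are akin to the index of a local ring studied in \cite{GLL13}.

Let $W_0\subset\mA^5$, with coordinates $w,\xi,\eta,a,b$, be defined by
$$
a^q=w\xi^q+\eta^{q+1},\qquad b^q=w\eta^q+\xi^{q+1}.
$$
The projection $(w,\xi,\eta):W_0\to\mA^3$ is finite and bijective, so
$W_0$ is an irreducible complete intersection of dimension $3$. The
Jacobian matrix of the right--hand sides is
$$
\begin{pmatrix}\xi^q&0&\eta^q\\ \eta^q&\xi^q&0\end{pmatrix}.
$$
It has rank $2$ off the line $\xi=\eta=a=b=0$. By Serre's criterion,
$W_0$ is a normal variety. The group $\mB$ of affine transformations
$z\mapsto sz+u$ acts on it by
$$
(w,\xi,\eta,a,b)\mapsto
\big(s^qw+u^q,\;s^q\xi,\;s^q\eta,\;s^q(sa+u\xi),\;s^q(sb+u\eta)\big).
$$
Note that $a/\xi$ and $b/\eta$ transform like $z$, whereas
$$
w_1=w,\qquad w_2=w+\xi,\qquad w_3=w+\eta
$$
transform like $z^q$.

Let $W$ be the normalization of $(\mP^1)^3$, with coordinates
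$w_1,w_2,w_3$, in the field $K(W_0)$. This is a normal projective
$\mB$--variety. The map $W\to(\mP^1)^3$ is equivariant, finite and
purely inseparable, hence bijective, and $W_0$ is the preimage of
$\mA^3$. So $\mB$ has a unique fixed point in $W$, and the $\mB$--stable
curves are indexed by the non--empty subsets $I$ of $\{1,2,3\}$: the
curve $\Delta_I$ is the orbit closure of the point $x_I$ at which
$w_i=0$ for $i\in I$ and $w_i=\infty$ otherwise. Put
$\Delta=\Delta_{\{1,2,3\}}$. It is the closure of the line
$\xi=\eta=a=b=0$, and $w$ maps it isomorphically onto $\mP^1$.

\begin{lemma}\label{degrees}
The map $\mG_a\to\Delta_I$, $u\mapsto u\cdot x_I$, has degree $1$ if
$\vert I\vert=2$, and degree $q$ if $\vert I\vert=3$.
\end{lemma}

\begin{proof}
For $\vert I\vert=3$, the map is $w=u^q$. For $\vert I\vert=2$, it
suffices to show that $a/\xi$ or $b/\eta$ is regular at $x_I$, since
this function then gives an inverse. As $W$ is normal, we may check
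this on $q$th powers.

If $I=\{1,2\}$, then $w$, $\xi$ and $1/\eta$ are regular at $x_I$, and
so is $(b/\eta)^q=w+\xi^{q+1}\eta^{-q}$. The case $I=\{1,3\}$ is
symmetric. If $I=\{2,3\}$, then $w_3$, $1/\xi$ and
$\varepsilon=\eta-\xi$ are regular at $x_I$, and so is
$$
(a/\xi)^q=w+\eta\,(1+\varepsilon^q\xi^{-q})
=w_3+\varepsilon^q\xi^{1-q}+\varepsilon^{q+1}\xi^{-q}.
$$
This covers all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $\alpha$ be a simple root of $G$ and $P_{\alpha}\supset B$ the
corresponding minimal parabolic subgroup. The action of $B$ on
$P_{\alpha}/B\cong\mP^1$ gives a homomorphism $B\to\mB$. It maps the
root subgroup $U_{\alpha}$ isomorphically onto the translations, and
$T$ to the homotheties via $\alpha$. Put
$$
X=G\times^BW.
$$
This is a Zariski locally trivial bundle over $G/B$ with fiber $W$, so
it is normal. It is projective because $W$ carries an ample
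$\mB$--linearized sheaf. It has a unique $B$--fixed point, and hence a
unique closed $G$--orbit. We fix a generic dominant $\lambda$, identify
$W$ with the fiber over the base point, and show that
$F(X)\cong\mZ/q\mZ$.

\smallskip

{\it Step 1. The order of $F(X)$ divides $q$.} If a curve $C_x$ is not
contained in $W$, then it maps onto the Schubert curve of some simple
root $\beta$, and $x$ maps to $s_{\beta}B$. So $U_{\beta}\to C_x$ has
degree one. The other stable curves are the $\Delta_I$. As the base
point is the sink of $G/B$, we have $X^+(x_I)\subseteq W$, and this set
has dimension $\vert I\vert$. So $\Delta_I$ is one of the lines $C_i$ if
and only if $\vert I\vert=1$. By Lemmas \ref{break} and \ref{degrees},
all the integers $e(x)$ equal $1$, except possibly the one attached to
$\Delta$, which divides $q$. Now apply Corollary \ref{simple}.

\smallskip

{\it Step 2. A homomorphism $\theta:A_1(X)\to\mZ/q\mZ$.} Let
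$Z=G\times^B\Delta\subset X$, and let $Z'=G\times^B\mP^1$ for the
standard action of $\mB$ on $\mP^1$. Both are $\mP^1$--bundles over $G/B$
with a section at infinity, and $w=z^q$ defines a morphism
$\Phi:Z'\to Z$. Let $\cM$ and $\cM'$ be the invertible sheaves on $Z$
and $Z'$ which have degree one on the fibers and are trivial on the
section at infinity. Then $\Phi^*\cM\cong\cM'^{\,q}$.

For a curve $C\subset X$, let $\theta(C)$ be $(\cM\cdot C)$ modulo $q$
if $C\subseteq Z$, and $0$ otherwise. We must check that $\theta$
vanishes on the divisor of any rational function on a closed surface
$S\subset X$. This is clear if $S\subseteq Z$. Otherwise, let
$\nu:\Sigma\to S$ be the normalization. The divisor is the image of a
divisor on $\Sigma$, so it suffices to show that $q$ divides
$(\cM\cdot\nu_*E)$ for every curve $E\subset\Sigma$ which maps into $Z$.

This number is $0$ if $\nu(E)$ lies in the section at infinity. If not,
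a local section of $G\to G/B$ identifies an open subset of $X$ meeting
$\nu(E)$ with $V\times W_0$, where $V$ is open in $G/B$. Then
$w,\xi,\eta,a,b$ give elements of the discrete valuation ring
$\cO_{\Sigma,E}$. The elements $\xi$ and $\eta$ lie in its maximal
ideal, and they are not both zero as $S\not\subseteq Z$. By symmetry, we
may assume that $\xi\ne0$ and that $\xi$ divides $\eta$. The equation
$$
(a/\xi)^q=w+\eta\,(\eta/\xi)^q
$$
shows that $a/\xi\in\cO_{\Sigma,E}$, and that $w$ is a $q$th power in
$K(E)$. So the map from the normalization of $E$ to $Z$ factors through
$\Phi$, and $q$ divides $(\cM\cdot\nu_*E)$.

\smallskip

{\it Step 3. The map $\theta$ sends $F(X)$ onto $\mZ/q\mZ$.} The class
$$
\gamma=\Delta-\sum_i(D_i\cdot\Delta)\,C_i
$$
lies in $F(X)$, and all $(D_i\cdot\Delta)\ge0$. Intersecting with the
pull--back of an ample divisor on $G/B$, we see that the $C_i$ which
occur lie in $W$. They differ from $\Delta=Z\cap W$, so they are not
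contained in $Z$. Hence $\theta(\gamma)=\theta(\Delta)=1$. With Step 1,
this gives $F(X)\cong\mZ/q\mZ$.

\smallskip

{\it Step 4. Arbitrary $F$.} If $F$ is trivial, take $G/B$. Otherwise
write $F$ as a direct sum of $k$ non--trivial cyclic groups, and let
$X_1,\ldots,X_k$ be the corresponding varieties. Their product $X$ is
normal, and has a unique $B$--fixed point for the diagonal action.
Embed each $X_j$ in $X$ by means of the fixed points of the other
factors. Now apply Lemma \ref{stable} to the action of $G^k$. An orbit
of $U^k$ is a product of $U$--orbits, so every stable curve lies in some
$X_j$. Thus $\bigoplus A_1(X_j)\to A_1(X)$ is surjective. The
projections give a left inverse, so it is an isomorphism. Taking
torsion subgroups, we obtain $F(X)\cong F$.
\end{proof}

\noindent
{\bf Remark 2.} For $G=\SL(2)$, the action of $B$ on $(\mP^1)^3$ extends
to $G$ through a power of the Frobenius morphism. The variety
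$G\times^BW$ is then a normal fourfold with a finite bijective morphism
onto $(\mP^1)^4$, and its Chow group of one--cycles is
$\mZ^4\oplus\mZ/q\mZ$.

\section{The $\mG_a$--surfaces with a unique fixed point}

By Theorem \ref{curves}, the cone $NE(X)$ is simplicial whenever some
adapted one--parameter subgroup has a point as its sink. For reductive
groups, this follows from the uniqueness of the closed orbit. We
finish by determining which cones occur for arbitrary groups. In the
surfaces below, the Picard group depends on linear relations among
blown--up points, in the spirit of the known constructions of
non--projective normal surfaces; see e.g.~\cite{Sc99}.

\begin{proposition}\label{additive}
\begin{enumerate}
\item If a connected linear algebraic group acts on a normal projective
variety $X$ with a unique closed orbit, then $NE(X)$ is spanned by
finitely many rational curves.
\item Let $K$ have characteristic zero, and let
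$\Gamma\subset\mR^{\rho}$ be a strictly convex rational polyhedral cone
of dimension $\rho\ge1$. Then there are a normal projective
$\mG_a$--surface $X$ with a unique closed orbit and an isomorphism
$N_1(X)_{\mQ}\cong\mQ^{\rho}$ which identifies $NE(X)$ with $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B=TR$ be a Borel subgroup, with maximal torus $T$ and unipotent
part $R$. Then $X^B$ is a point, and $NE(X)$ is spanned by the
$B$--stable curves. Such a curve lies in $\mP(M)$, so it has at least
two $T$--fixed points. Hence $R$ does not fix it pointwise, and it is
the closure of an $R$--orbit. As $R$ is an affine space, the curve is
dominated by a line in $R$. So it is rational, and its degree is
bounded by the degrees of the matrix coefficients of $R$ in $M$. Curves
of bounded degree have only finitely many numerical classes.

\smallskip

(2) Choose rational generators $c_1,\ldots,c_n$ of $\Gamma$ on which
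some rational linear form takes the value $1$, and list each of them
twice. The map $\ell\mapsto(\ell(c_1),\ldots,\ell(c_n))$ identifies the
dual of $\mQ^{\rho}$ with a subspace $\Lambda\subseteq\mQ^n$. This
subspace contains $(1,\ldots,1)$, and it contains no difference of two
distinct basis vectors. By embedding the $\mQ$--vector space
$\mQ^n/\Lambda$ into $K$, we obtain pairwise distinct
$\kappa_1,\ldots,\kappa_n\in K$ such that
$$
\Lambda=\{d\in\mQ^n~\vert~d_1\kappa_1+\cdots+d_n\kappa_n=0\}.
$$

Let $E$ be an elliptic curve with origin $o$. Let $\cO$ be the local
ring at $o$, with uniformizer $\tau$, and let $A=K[E\setminus\{o\}]$. By
the Riemann--Roch theorem,
$$
A+\tau^{-1}\cO=K(E),\qquad A\cap\tau^{-1}\cO=K.
$$
Complete the line bundle $\cO_E(o)$ to a ruled surface by a section at
infinity. It has a fiber coordinate $z$ over $E\setminus\{o\}$, and
$\tau z$ near $o$. The action of $\mG_a$ by $z\mapsto z+u$ extends to
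this surface, and fixes the fiber over $o$ pointwise. Let $S$ be the
blow--up of the $n$ points $\tau z=\kappa_i$ of that fiber. The
exceptional curves $C_i$ have coordinates
$$
z_i=z-\kappa_i/\tau.
$$
The fixed locus $Z\subset S$ is connected: it consists of the section at
infinity and the strict transform of the fiber over $o$. The closures
of the other orbits are the $C_i$ and the remaining fibers.

\smallskip

{\it Claim. Let $d_1,\ldots,d_n$ be positive integers. There is an
effective divisor $D$ on $S$, disjoint from $Z$ and such that
$(D\cdot C_i)=d_i$ for all $i$, if and only if $d\in\Lambda$.}

\smallskip

Put $N=\sum d_i$, and let $v$ be the valuation of an algebraic closure
of $K((\tau))$. A divisor as in the claim contains no component of a
fiber. It therefore amounts to a monic polynomial $P\in A[z]$ of degree
$N$ having, for each $i$, exactly $d_i$ roots such that $v(z_i)\ge0$.
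If $P$ exists, then the sum of its roots is an element of $A$ congruent
to $(\sum d_i\kappa_i)/\tau$ modulo $\cO$. So it is constant, and
$d\in\Lambda$.

Conversely, let $d\in\Lambda$. Then $P_0=\prod z_i^{d_i}$ has no term in
$z^{N-1}$. For each $j$ with $0\le j\le N-2$, choose integers
$0\le k_i\le d_i$ with sum $j$, such that $k_i<d_i$ for at least two
indices, and put $Q_j=\tau^{-1}\prod z_i^{k_i}$. Since
$A+\tau^{-1}\cO=K(E)$, descending induction on $j$ yields $g_j\in\cO$
such that
$$
P=P_0+\sum_{j=0}^{N-2}g_jQ_j\in A[z].
$$
Fix $i$. For $l\ne i$, the element $\tau z_l=\tau z_i+\kappa_i-\kappa_l$
of $\cO[z_i]$ is a non--zero constant modulo $\tau$. So
$\tau^{N-d_i}P_0$ lies in $\cO[z_i]$, and its reduction modulo $\tau$
has degree $d_i$. On the other hand,
$$
\tau^{N-d_i}Q_j=\tau^{h-1}z_i^{k_i}\prod_{l\ne i}(\tau z_l)^{k_l},
\qquad h=\sum_{l\ne i}(d_l-k_l).
$$
Here $h\ge1$, and $h\ge2$ if $k_i=d_i$. Thus $\tau^{N-d_i}P$ lies in
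$\cO[z_i]$, and its reduction also has degree $d_i$. It follows that
exactly $d_i$ roots of $P$ satisfy $v(z_i)\ge0$. This proves the claim.

\smallskip

Now take $D$ for $d=(1,\ldots,1)$. It contains no orbit, so its
translates have no common point, and it is globally generated. Let
$\sigma$ be the total transform of the zero section, so that
$(\sigma\cdot\sigma)=1$. The components of $Z$ and the $C_i$ span
$N_1(S)$, and intersecting with them shows that $D$ is numerically
equivalent to $n\sigma-\sum C_i$. Hence $(D\cdot D)=n^2-n>0$. So a
multiple of $D$ defines an equivariant birational morphism $S\to X$
onto a normal projective surface. The contracted curves are finite in
number, hence stable, and so they are exactly the components of $Z$.
Therefore $X$ is the union of $S\setminus Z$ and of a point $x_0$, which
is its only closed orbit.

The stable curves in $X$ are the images of the $C_i$ and of the fibers
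over $E\setminus\{o\}$, and the latter are numerically equivalent to
$\sum C_i$ on $X$. So the $C_i$ span $NE(X)$, and taking degrees on them
embeds $N^1(X)_{\mQ}$ into $\mQ^n$. The image lies in $\Lambda$ by the
claim, since very ample divisors can be moved off $x_0$. It contains
$\Lambda$, since the divisors of the claim are Cartier on $X$, and
$\Lambda$ is spanned by its vectors with positive integer coordinates.
By duality, we obtain an isomorphism $N_1(X)_{\mQ}\cong\mQ^{\rho}$ which
sends each $C_i$ to $c_i$.
\end{proof}

\begin{thebibliography}{ORSW23}

\bibitem[Br93]{Br93} M.~Brion,
{\it Vari\'et\'es sph\'eriques et th\'eorie de Mori},
Duke Math. J. {\bf 72} (1993), 369--404.

\bibitem[Br03]{Br03} M.~Brion,
{\it The cone of effective one--cycles of certain $G$--varieties},
in: A tribute to C.~S.~Seshadri, Birkh\"auser, 2003;
arXiv:math/0211027.

\bibitem[BC04]{BC04} M.~Brion and J.~B.~Carrell,
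{\it The equivariant cohomology ring of regular varieties},
Michigan Math. J. {\bf 52} (2004); arXiv:math/0211026.

\bibitem[BW22]{BW22} J.~Buczy\'nski and J.~A.~Wi\'sniewski, with an
appendix by A.~Weber,
{\it Algebraic torus actions on contact manifolds},
J. Differential Geom. {\bf 121} (2022); arXiv:1802.05002.

\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber and G.~Prasad,
{\it Pseudo--reductive groups}, second edition,
Cambridge University Press, 2015.

\bibitem[GLL13]{GLL13} O.~Gabber, Q.~Liu and D.~Lorenzini,
{\it The index of an algebraic variety},
Invent. Math. {\bf 192} (2013), 567--626.

\bibitem[Hi84]{Hi84} A.~Hirschowitz,
{\it Le groupe de Chow \'equivariant},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 87--89.

\bibitem[Kl66]{Kl66} S.~L.~Kleiman,
{\it Toward a numerical theory of ampleness},
Ann. of Math. {\bf 84} (1966), 293--344.

\bibitem[KKLV89]{KKLV89} F.~Knop, H.~Kraft, D.~Luna and T.~Vust,
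{\it Local properties of algebraic group actions},
in: Algebraische Transformationsgruppen und Invariantentheorie,
DMV Sem. {\bf 13}, Birkh\"auser, 1989, 63--75.

\bibitem[Ko78]{Ko78} J.~Konarski,
{\it Decompositions of normal algebraic varieties determined by an
action of a one--dimensional torus},
Bull. Acad. Polon. Sci. {\bf 26} (1978), 295--300.

\bibitem[ORSW23]{ORSW23} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde
and J.~A.~Wi\'sniewski,
{\it Small bandwidth ${\mathbb C}^*$--actions and birational geometry},
J. Algebraic Geom. {\bf 32} (2023); arXiv:1911.12129.

\bibitem[RS24]{RS24} P.~K.~Roy and P.~Saha,
{\it Positivity on simple $G$--varieties}, arXiv:2409.20376.

\bibitem[Sc99]{Sc99} S.~Schr\"oer,
{\it On non--projective normal surfaces},
Manuscripta Math. {\bf 100} (1999), 317--321.

\end{thebibliography}

\end{document}
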